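\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\inter}{int}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\mc}{\mathcal}\newcommand{\ol}{\overline}\newcommand{\til}{\tilde}
\newcommand{\sm}{\setminus}\newcommand{\bd}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Aperiodic invariant continua for arbitrary surface homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be an invariant continuum without periodic points for any homeomorphism of a closed orientable surface. We prove that $K$ is annular or the torus, up to wandering disks; or $K$ follows a minimal orientable geodesic lamination; or $K$ contains a wandering point which is attracted or repelled by a subcontinuum of one of these kinds. This removes the non-wandering hypothesis from a theorem of Koropecki and answers a question of Passeggi and Xavier. Non-orientable surfaces are also considered.
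\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a homeomorphism of a closed connected surface $S$, which is orientable except in \S\ref{sec:nonor}. An \emph{aperiodic continuum} is a compact connected set which is invariant by some power of $f$ and contains no periodic point. Koropecki \cite{K1} proved that if the non-wandering set $\Omega(f)$ is all of $S$, then an aperiodic continuum is either $S=\T^2$ or \emph{annular}, that is, a decreasing intersection of closed annuli, each essential in the previous one. We describe what happens when nothing is assumed about $f$.

Two new phenomena appear. First, $S\sm K$ may have non-periodic components, which are wandering disks. We write $K^\bullet$ for the union of $K$ with all of them. Second, a periodic end $e$ of $S\sm K$ may have rational prime ends rotation number. It is then \emph{polygonal}: it has $2k(e)$ periodic prime ends, or \emph{cusps}, alternately attracting and repelling. We call $K$ a \emph{Denjoy continuum} if it has periodic ends, all of them are polygonal, and every translation ray in $S\sm K$ which tends to $K$ accumulates on the whole of $K$ (Definition \ref{def:denjoy}).

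\begin{theorem}\label{th:main}
Let $f$ be any homeomorphism of a closed orientable surface $S$, and let $K$ be an $f$-invariant continuum. At least one of the following is true:
\begin{enumerate}
\item $K$ contains a periodic point;
\item $K^\bullet$ is annular;
\item $K^\bullet=S=\T^2$;
\item $K$ is a Denjoy continuum;
\item there is an aperiodic continuum $X\subset K$, with $X^\bullet$ annular or $X$ Denjoy, such that some point of $K$ outside $Z=\bigcup_i f^i(X)$ has a neighborhood in $S$ whose forward iterates, or whose backward iterates, converge uniformly to $Z$.
\end{enumerate}
In particular, if $K\subset\Omega(f)$ then one of (1)--(4) holds.
\end{theorem}

When $\Omega(f)=S$ there are no wandering disks and no cusps, and we recover the theorem of \cite{K1}. In general every case is needed. Wandering disks occur even for minimal continua \cite{MN}. Two circles with irrational rotations, joined by a spiral, give (5). For (4), take a minimal orientable geodesic lamination without closed leaves, extend its Lipschitz unit tangent field to $S$, and let $f$ be the time-one map (compare \cite{PX}).

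The next theorem says that all Denjoy continua resemble this last example. Let $\Sigma$ be the closed surface obtained by replacing each component of $S\sm K$ by one disk for each of its ends (see \S\ref{sec:ends}).

\begin{theorem}\label{th:denjoy}
Let $K$ be a Denjoy continuum, and let $g$ be the genus of $\Sigma$.
\begin{enumerate}
\item We have $g\geq1$ and $\sum_e (k(e)-1)=2g-2$, the sum being over the periodic ends.
\item Near $K$, a power of $f$ coincides with a homeomorphism $F$ of $\Sigma$ isotopic to the identity. It preserves a hyperbolic surface $M$, obtained by removing a disk from each of finitely many periodic components of $\Sigma\sm K$, and $F|_M$ has a lift $\til F$ to the universal cover which commutes with the deck transformations.
\item There is a minimal oriented geodesic lamination $\Lambda$ of $M$ whose complement consists of one crown around each boundary circle, with as many spikes as the corresponding end has cusps. Each component of the preimage of $K$ stays, with all its $\til F$-iterates, within a uniform distance of a lifted leaf of $\Lambda$, and its points travel from the negative to the positive end of that leaf. Every lifted leaf arises in this way.
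\end{enumerate}
\end{theorem}

Passeggi and Xavier \cite{PX} showed that if a homeomorphism of a closed hyperbolic surface has a minimal set whose complement is a union of disks, then its isotopy class has no pseudo-Anosov component. They expected the class to be periodic, and asked whether the remaining reducible classes occur. They do not.

\begin{corollary}\label{cor:px}
Suppose $S$ has genus at least $2$ and $K$ is a minimal set, or an aperiodic invariant continuum contained in $\Omega(f)$. If all components of $S\sm K$ are disks, then a power of $f$ is isotopic to the identity.
\end{corollary}

Case (5) of Theorem \ref{th:main} comes from the following Poincar\'e--Bendixson theorem.

\begin{theorem}\label{th:pb}
Suppose a translation ray is disjoint from its limit set $X$, and $X$ contains no periodic point. Then either $X$ is a Denjoy continuum, or $X^\bullet$ is annular and $X$ has exactly two periodic ends, both with irrational rotation number.
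\end{theorem}

The closest earlier results concern the sphere. There, Matsumoto and Nakayama \cite{MN} proved that a minimal continuum has exactly two periodic complementary domains. Koropecki and Passeggi \cite{KP} extended this to continua in the chain recurrent set, and proved a Poincar\'e--Bendixson theorem which only requires the absence of fixed points. Thus in genus zero our results are essentially theirs, and their theorem, applied in covering spaces, is our main tool. In positive genus, minimal sets were classified by the homotopy type of their complementary domains in \cite{JKP,PX}. For homeomorphisms isotopic to the identity, Guih\'eneuf and Tal \cite{GT} proved orientability and bounded deviations for the minimal laminations tracked by typical orbits. This is related to Theorem \ref{th:denjoy}(3), but is not used here.

In \S\ref{sec:ends}--\ref{sec:tools} we collect facts about prime ends, rays and covering spaces. The core of the argument is \S\ref{sec:tight}. The results above are deduced in \S\ref{sec:main}, and \S\ref{sec:nonor} treats non-orientable surfaces.

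\section{Ends, prime ends, and indices}\label{sec:ends}

Let $K$ be an aperiodic continuum. The notions below do not change when $f$ is replaced by a positive power, so we may assume that $f$ preserves $K$ and the orientation.

Each component of $S\sm K$ has finitely many ends, and all but finitely many components are disks \cite{K1}. We refer to these ends as the \emph{ends of $K$}. An end $e$ has a basis of annular neighborhoods in $S\sm K$, called \emph{collars}. The intersection of their closures is a continuum $\bd e\subset K$. The end also has a circle of prime ends, which depends only on a collar; see \cite{Mather} for prime ends theory. If $Y\subset K$ is a continuum and a collar of an end of $Y$ misses $K$, then it is a collar of an end of $K$, and we identify the two ends. In this sense $e$ is also an end of $\bd e$.

Cut $S$ along a curve in a collar of each end of each component of $S\sm K$ which is not a disk, keep the piece containing $K$, and cap it with disks. This gives a closed surface $\Sigma\supset K$ such that all components of $\Sigma\sm K$ are disks, one for each end of $K$. As shown in the proof of the main theorem of \cite{K1}, a power of $f$ coincides near $K^\bullet$ with a homeomorphism $F$ of $\Sigma$.

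\begin{theorem}[Cartwright--Littlewood \cite{CL}; see {\cite[\S3]{MN}}]\label{th:cl}
Let $D$ be an $F$-invariant component of $\Sigma\sm K$. If $F$ fixes a prime end of $D$, then it fixes finitely many, and they are alternately attracting and repelling in the prime ends compactification of $D$.
\end{theorem}

Thus a periodic end either has irrational rotation number, and we call it \emph{irrational}, or is polygonal with $2k\ge 2$ cusps. The open arcs of prime ends between consecutive cusps are its \emph{sides}. Applying the Lefschetz formula to the double of the compactified disk, we find that the fixed point index of $F$ in an invariant component $D$ is
\begin{equation}\label{eq:index}
\mathrm{Ind}_F(D)=\begin{cases}1&\text{if $F$ fixes no prime end of $D$,}\\ 1-k(D)&\text{otherwise.}\end{cases}
\end{equation}
Since $F$ has no fixed point in $K$, only finitely many components contain fixed points. The next proposition is the index argument of \cite{FL,K1}.

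\begin{proposition}\label{pro:irr}
If $K$ has no polygonal end, then either $K^\bullet=S=\T^2$, or $K$ has exactly two periodic ends and $K^\bullet$ is annular.
\end{proposition}
\begin{proof}
If there is no periodic end, then $K^\bullet=S$ and $f$ has no periodic point, so $S=\T^2$ by the Lefschetz theorem. Otherwise we may assume that $F$ preserves some component. By \eqref{eq:index}, the Lefschetz number $L(F^n)$ is the number of $F^n$-invariant components, so it is positive for all $n>0$. In positive genus some $L(F^n)$ is non-positive \cite{K1}. Hence $\Sigma$ is a sphere and $L(F^n)=2$ for all $n$. So $K^\bullet$ is the complement of two disjoint open disks in $\Sigma$, and it is annular.
\end{proof}

\begin{lemma}\label{lem:normal}
Suppose $F$ fixes the cusps of a polygonal component $D$. After a change on a compact subset of $D$, the map $F|_D$ is the time-one map of a flow with the following properties. Its stationary set is a closed disk $\Delta_D$. One orbit, an \emph{outgoing separatrix}, goes from a point of $\bd\Delta_D$ to each attracting cusp, and one \emph{incoming separatrix} goes from each repelling cusp to a point of $\bd\Delta_D$; these $2k$ points are distinct. All other orbits go from a repelling cusp to an attracting one.
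\end{lemma}
\begin{proof}
Let $\Phi$ be such a time-one map on the closed unit disk. For both $\Phi$ and the prime ends extension of $F$, the orbit space of the punctured basin of a cusp is a compact annulus, bounded by the orbit spaces of the two adjacent sides. Identify a thin neighborhood of each of these circles with its counterpart for $\Phi$, and lift this to a conjugacy between invariant strips along the sides. In each annulus the identifications extend to a homeomorphism. After a correction by Dehn twists, it lifts to a conjugacy of basins which agrees with those of both strips. Using these maps near the cusps and near the sides, we get a conjugacy $\psi$ between neighborhoods of the boundary circles. Extend $\psi$ from a smaller neighborhood to a homeomorphism of the disks, and replace $F$ by $\psi^{-1}\Phi\psi$.
\end{proof}

We then say that $F$ is in \emph{normal form} in $D$.

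\section{Rays and wandering points}\label{sec:rays}

For a homeomorphism $h$, an \emph{$h$-ray} is the image $\Gamma$ of a continuous injective map $\gamma$ defined on $[0,\infty)$ with $h(\gamma(t))=\gamma(t+1)$. Its limit set $\omega(\Gamma)=\bigcap_t\ol{\gamma([t,\infty))}$ is an $h$-invariant continuum. A \emph{(translation) ray} is an $f^n$-ray with $n\ne0$; it is \emph{positive} or \emph{negative} according to the sign of $n$. A \emph{ray of $K$} is a ray disjoint from $K$ with limit set in $K$. It tends to a periodic end of $K$. By Lemma \ref{lem:normal}, every cusp is the limit of a ray, positive if the cusp is attracting and negative otherwise.

\begin{definition}\label{def:denjoy}
An aperiodic continuum $K$ is a \emph{Denjoy continuum} if it has a periodic end, all its periodic ends are polygonal, and $\omega(\Gamma)=K$ for every ray $\Gamma$ of $K$.
\end{definition}

For a compact invariant set $Y$, let $W^\pm(Y)$ be the set of points having a neighborhood $B$ such that $\sup_{x\in B}d(f^{\pm n}(x),Y)\to0$ as $n\to\infty$. Put $W(Y)=W^+(Y)\cup W^-(Y)$. These sets increase with $Y$. They are unchanged if $f$ is replaced by a positive power, so they are defined whenever $Y$ is invariant by a power of $f$.

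\begin{lemma}\label{lem:avoid}
If $\Gamma$ is a positive ray disjoint from $Y$, then $\omega(\Gamma)\cap W^-(Y)=\emptyset$. The same holds for negative rays and $W^+(Y)$.
\end{lemma}
\begin{proof}
We may assume that $\Gamma$ is an $f$-ray. The arc $\alpha=\gamma([0,1])$ is at positive distance from $Y$. If $B$ is open and $f^{-n}(B)\to Y$ uniformly, then $B$ misses $f^n(\alpha)$ for large $n$, so it misses $\omega(\Gamma)$.
\end{proof}

In particular a positive ray never accumulates on a repelling fixed point.

\begin{lemma}\label{lem:spiral}
Let $f$ preserve the orientation and a continuum $Y$ with more than one point. Suppose an $f$-ray $\Gamma\subset S\sm Y$ tends to an end $e$ of $Y$ which has no fixed prime end. Then:
\begin{enumerate}
\item every tail of $\Gamma$ meets every arc of $S\sm Y$ which lands at a point of $Y$ through $e$, and consequently $\omega(\Gamma)=\bd e$;
\item some collar of $e$ is contained in $W^+(Y)$.
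\end{enumerate}
\end{lemma}
\begin{proof}
Add the prime ends to a collar and pass to the universal cover $\R\times[0,1)$. Let $\til f$ be the lift, defined near $\R\times\{0\}$, which maps a lift $\til\Gamma$ of a tail of $\Gamma$ into itself. It has no fixed point on $\R\times\{0\}$, so we may assume that it increases the first coordinate by at least $\delta>0$ on a thin strip. Along $\til\Gamma$ the second coordinate tends to $0$, and therefore the first tends to $+\infty$. So $\Gamma$ spirals onto the circle of prime ends. An arc as in (1) lands at a prime end, so every tail crosses it. The landing points of such arcs are dense in $\bd e$, which proves (1).

Join the initial point of a tail of $\til\Gamma$ to $\R\times\{0\}$ by an arc in the thin strip which is otherwise disjoint from the tail. Let $E$ be the closed region bounded by this arc, the tail, and a right half-line of $\R\times\{0\}$. Let $E_c$ be the part of $E$ with first coordinate at least $c$. The sets $E$ and $\til f(E)$ coincide outside a compact set, so $\til f(E_c)\subset E_{c+\delta}$ for large $c$. The height of $E_c$ tends to $0$, and the projection of $E_c$ contains a collar. This proves (2).
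\end{proof}

\begin{lemma}\label{lem:collar}
Let $Y$ be an aperiodic continuum.
\begin{enumerate}
\item If an end of $Y$ is polygonal, or if a ray of $Y$ tends to it, then it has a collar contained in $W(Y)$.
\item If all periodic ends of $Y$ are polygonal, then every continuum $K\supsetneq Y$ meets $W(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a polygonal end, the basins of the cusps cover a neighborhood of the circle of prime ends. For an irrational end, use Lemma \ref{lem:spiral}. This gives (1).

Let $U$ be a component of $S\sm Y$ which meets $K$. If $U$ is not periodic then $U\subset W(Y)$, because only finitely many components contain a point at a given positive distance from $Y$. If $U$ is periodic, note that $K\cap U$ is not compact, since $K$ is connected. So $K$ meets one of the collars given by (1).
\end{proof}

\section{Covering spaces and rotation numbers}\label{sec:tools}

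Here we state the remaining results that we quote.

\begin{theorem}[{\cite[Theorem A]{KP}}]\label{th:kp}
Let $h$ be an orientation-preserving homeomorphism of the sphere, and $\Gamma$ an $h$-ray such that $\omega(\Gamma)$ contains no fixed point. Then $\Gamma$ lies in a component of the complement of $\omega(\Gamma)$, and $h$ fixes no prime end of this component.
\end{theorem}

The statement in \cite{KP} is for translation lines; we apply it to $\bigcup_n h^{-n}(\Gamma)$.

A \emph{circloid} in an annulus is an essential annular continuum of its interior which is minimal with this property. Given a homeomorphism of a closed annulus, two disjoint invariant connected open sets, containing one boundary circle each, lie on the two sides of some invariant circloid \cite[\S3]{Jager}.

\begin{theorem}\label{th:sign}
Let $h$ be a homeomorphism of a closed annulus, isotopic to the identity, with a lift which has no fixed point. Let $Y$ be a chain recurrence class \cite[Theorem 2.2]{Franks} or an invariant circloid \cite[Theorem B]{K2}. Then the rotation numbers of the invariant probability measures on $Y$ are all positive or all negative. If $Y$ is a circloid, its two prime ends rotation numbers have this same sign \cite{Matsumoto}.
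\end{theorem}

We call it the \emph{sign} of $Y$.

Let $M$ be a compact orientable hyperbolic surface with nonempty geodesic boundary. Its universal cover $\til M$ is a convex subset of the hyperbolic plane, quasi-isometric to a tree, and the deck group $G$ is free. The closure $\ol M$ of $\til M$ in the compactified plane is a closed disk. Its boundary circle consists of the \emph{boundary lines} of $\til M$ and a Cantor set of \emph{ideal points}. For $T\in G\sm\{1\}$, removing the two fixed points of $T$ from $\ol M$ and dividing by $T$ gives a closed annulus $A_T$. We call $\ol M$ and the annuli $A_T$ the \emph{planar covers} of $M$. In any of them, $\hat M$ denotes the complement of the ideal points, which is a covering space of $M$. Lifts of homeomorphisms of $M$ to $\hat M$ extend to the ideal points.

\begin{theorem}[Nielsen--Thurston; see \cite{HT}]\label{th:nt}
If $F$ is an orientation-preserving homeomorphism of $M$, then one of the following holds.
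\begin{enumerate}
\item A power of $F$ is isotopic to a product of powers of Dehn twists about disjoint simple closed geodesics of $\inter M$.
\item A lift $h$ of a power of $F$ has exactly four fixed points on the boundary circle of $\ol M$. They are ideal points with trivial stabilizers in $G$, and they are alternately attracting and repelling in $\ol M$. Some nontrivial element of $G$ sends the repelling pair to a pair linked with the attracting pair.
\end{enumerate}
\end{theorem}

In case (2) there is a pseudo-Anosov component, and the four points are the ends of the stable and unstable leaves of a regular periodic point. These leaves meet again, which gives the linking. The attraction and repulsion are superlinear \cite[\S I]{GJLL}, so they hold for $h$ and not only for the model map.

\begin{theorem}[Brouwer; Le Calvez \cite{LC}]\label{th:lc}
Let $\til F$ be an orientation-preserving homeomorphism of the plane $\inter\til M$ which has no fixed point and commutes with $G$. Then every orbit leaves every compact subset of the plane. There is a $G$-invariant oriented foliation by proper lines such that $\til F$ maps the closed left side of each leaf into its open left side, and each point is joined to its image by a positively transverse path.
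\end{theorem}

\section{Tight continua}\label{sec:tight}

We say that an aperiodic continuum $X$ is \emph{tight} if it has a polygonal end such that every ray of $X$ tending to this end has limit set $X$. This section proves the following.

\begin{proposition}\label{pro:tight}
If $X$ is tight, then all its periodic ends are polygonal, and the conclusions of Theorem \ref{th:denjoy} hold for $X$.
\end{proposition}

We work in the surface $\Sigma$ associated to $X$. Let $D_0$ be the disk given by the definition. We choose $F$ so that it fixes the cusps of $D_0$ and is in normal form there. Then \emph{every separatrix of $D_0$, incoming or outgoing, accumulates on all of $X$}. By Theorem \ref{th:kp}, $\Sigma$ is not a sphere.

Let $\mc D$ be any finite $F$-invariant family of components of $\Sigma\sm X$ containing $D_0$. Changing $F$ on compact subsets of the disks $D\in\mc D\sm\{D_0\}$, we may assume that it permutes closed disks $\Delta_D\subset D$. Then $M=\Sigma\sm\bigcup_{D\in\mc D}\inter\Delta_D$ is invariant and has negative Euler characteristic. We give it a hyperbolic metric with geodesic boundary. We write $\til X$ for the preimage of $X$ in $\til M$, and $\hat X$ for its preimage in a planar cover.

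\subsection{Lifted rays}

\begin{lemma}\label{lem:key}
Let $H$ be a homeomorphism of $M$ which coincides with a positive power of $F$ near $X$ and on $D_0\cap M$, and let $h$ be a lift of $H$ to a planar cover. Suppose a ray $\Gamma$ converging to a cusp of $X$ has a lift $\hat\Gamma$ which is an $h$-ray or an $h^{-1}$-ray. Then $\hat\Gamma$ accumulates on an ideal point fixed by $h$.
\end{lemma}
\begin{proof}
By symmetry, suppose $\hat\Gamma$ is an $h$-ray. The set $Y=\omega(\hat\Gamma)$ consists of ideal points and points of $\hat X$. So if the lemma fails, $Y$ contains no fixed point. Cone off the boundary circles of the cover to obtain a homeomorphism of the sphere, and let $U$ be the component of the complement of $Y$ containing $\hat\Gamma$. By Theorem \ref{th:kp}, Lemma \ref{lem:spiral} applies to the end of $U$. Let $O$ be a collar of this end whose points converge to $Y$ under $h$.

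We claim that $O$ meets $\hat X$. The cusp is defined by a chain of crosscuts $c_i$ with diameters tending to $0$. For large $i$, the crosscut $c_i$ meets $\Gamma$ far from its initial point, but misses a tail of $\Gamma$. Lift it to an arc $\hat c_i$ meeting $\hat\Gamma$. This open arc lies in $U$ and is close to $Y$. Its endpoints belong to $\hat X$, and by Lemma \ref{lem:spiral}(1) they are not in $Y$. So they are in $O$ when $i$ is large.

Hence some lift $\sigma$ of an incoming separatrix of $D_0$ contains a point $y\in O$. Let $C$ be the boundary circle of the cover at which $\sigma$ ends. The forward orbit of $y$ tends both to $C$ and to $Y$, so $C\cap Y\neq\emptyset$. Follow $\sigma$ from $y$ to $C$, and then follow $C$ until the first point of $Y$. This arc of $U$ lands on $Y$ and misses a tail of $\hat\Gamma$, contradicting Lemma \ref{lem:spiral}(1).
\end{proof}

\begin{lemma}\label{lem:nopa}
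Case (2) of Theorem \ref{th:nt} does not occur for $F|_M$.
\end{lemma}
\begin{proof}
Suppose it does. As in \eqref{eq:index}, the fixed points of $h$ in the interior of $\ol M$ have total index $-1$. No boundary line is invariant, so they lie in lifts of disks not belonging to $\mc D$. By \eqref{eq:index}, one such lift $\til D$ has at least four fixed cusps. Choose rays for $h^{\pm1}$ converging to four consecutive cusps, and extend them to form an embedded cross in $\til D$ with arms $\Gamma_1,\dots,\Gamma_4$ in cyclic order. Let $\Gamma_1$ and $\Gamma_3$ be the ones going to attracting cusps.

The set of limit points of $\Gamma_1$ on the boundary circle of $\ol M$ is closed and invariant. It contains no repelling point, and by Lemma \ref{lem:key} it is nonempty. So it consists of one or both attracting points. The same holds for $\Gamma_3$, and symmetrically for $\Gamma_2$, $\Gamma_4$ and the repelling points.

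Suppose $\Gamma_1$ and $\Gamma_3$ accumulate on the same attracting point. Join them within a small neighborhood of this point which misses $\Gamma_2\cup\Gamma_4$. We get a Jordan curve in $\inter\til M$ enclosing $\Gamma_2$ or $\Gamma_4$, which is impossible. So $\Gamma_1\cup\Gamma_3$ accumulates on both attracting points, and likewise $\Gamma_2\cup\Gamma_4$ accumulates on both repelling points.

Let $T\neq1$ be an element of $G$ which makes the two pairs linked. Then $\Gamma_1\cup\Gamma_3$ contains an arc joining small neighborhoods of the first pair and avoiding small neighborhoods of the second, and conversely for $T(\Gamma_2\cup\Gamma_4)$. These arcs must meet. But $T(\til D)\cap\til D=\emptyset$.
\end{proof}

\subsection{Absence of twist}

Let $T\in G\sm\{1\}$ be an element which is not a proper power, and let $C^\pm$ be the boundary circles of $A_T$. We call $T$ \emph{peripheral} if it preserves a boundary line, lying over $\bd\Delta_D$ say. In that case we let $C^-$ be the quotient of this line. The component $I$ of $\hat M\sm\hat X$ containing $C^-$ then projects conformally onto $D\cap M$, so it has the prime ends of $D$. Apart from $I$, all components of $\hat M\sm\hat X$ are simply connected.

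\begin{lemma}\label{lem:twist}
Let $\til H$ be a lift of a positive power of $F$ which commutes with $T$, and let $\rho\in\R$ be its rotation number on $C^+$. Then each of the following equals $\rho$:
\begin{enumerate}
\item the rotation number on $C^-$, if $T$ is not peripheral;
\item the prime ends rotation number of $I$, if $T$ is peripheral;
\item the rotation number of any ergodic measure with compact support in $\hat X$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a rational $p/q$ put $\til h=\til H^qT^{-p}$. For large $m$, the fixed points of the map induced on $A_{T^m}$ are exactly the projections of those of $\til h$. If the number in (2) is $p/q$, then $\til h$ fixes the lifted cusps of $D$. By Lemma \ref{lem:key} in $A_{T^m}$, it fixes a point over $C^+$, so $\rho=p/q$. This proves (2) when $D$ is polygonal.

Suppose now that one of the remaining numbers differs from $\rho$. Choose $p/q$ strictly between the two, and different from the number in (1) or (2), whichever is defined.

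\emph{Step 1: we may assume that $\til h$ has no fixed point over $A_T$.} Suppose $T$ is peripheral. If $D=D_0$, the normal form shows that there is no fixed point over $I$. If $D\ne D_0$, we use a device from \cite{FL,Matsumoto}. In the prime ends compactification of $I$, the angular displacement of $\til h$ is bounded, and it has a constant sign near the prime ends. Precompose with a twist in that direction, which is trivial near the prime ends and large outside the region of constant sign. This removes all fixed points over $I$. It amounts to a change in $D\cap M$ away from $X$, which Lemma \ref{lem:key} allows.

Now there are no fixed points on $\bd A_{T^m}$, so no boundary line of this cover is invariant. Hence every fixed point in $A_{T^m}$ lies in an invariant lift of a disk not belonging to $\mc D$. By Lemma \ref{lem:key} such a lift has no fixed prime end, so it has index $1$. The Lefschetz number is $0$, so there are no fixed points.

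\emph{Step 2: a circloid.} Enlarge $A_T$ by gluing a closed annulus $N^\pm$ along $C^\pm$. Extend $\til h$ so that it preserves each circle of $N^\pm$ and interpolates linearly between its restriction over $C^\pm$ and a translation in the same direction. This creates no fixed point. Each $N^\pm$ lies in one chain recurrence class, since chains can drift across the invariant circles and the last one carries a rotation.

Let $U^\pm$ be the union of $N^\pm\sm C^\pm$ with all components of $\hat M\sm\hat X$ that meet $C^\pm$. These sets are disjoint, open, connected and invariant. Let $\mc C$ be an invariant circloid whose two sides $V^\pm$ contain $U^\pm$, and put
$$Y^\pm=N^\pm\cup\ol{\hat X\cap V^\pm}.$$
Each lifted separatrix of $D_0$ lies in $U^+$ or in $U^-$. So a point of $\hat X\cap V^+$ is accumulated by outgoing separatrices starting on $C^+$ and by incoming separatrices ending on $C^+$. It follows that $Y^+$ lies in one chain recurrence class, and so does $Y^-$. By Theorem \ref{th:sign}, each of $Y^-$, $\mc C$, $Y^+$ has a sign. If two of them meet, they carry a common invariant measure, and their signs agree.

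\emph{Step 3: comparison of signs.} Suppose $Y^+$ misses $\mc C$. Then an essential simple closed curve in $V^+$ separates $Y^+$ from $\mc C$. It lies in $\hat M\sm\hat X$, so $T$ is peripheral and the curve lies in $I$. This is absurd, as $I\subset V^-$. If $Y^-$ misses $\mc C$, the same argument shows that $T$ is peripheral and that the separating curve lies in $I$, whence $\hat X\cap V^-=\emptyset$.

Therefore $\mc C$ and all ergodic measures on $\hat X$ have the sign of $C^+$, and so does $C^-$ when $T$ is not peripheral. This contradicts the choice of $p/q$ in cases (1) and (3). In the remaining case $D$ is irrational, so $U^-$ contains no lifted separatrix of $D_0$. Then $\hat X\subset\ol{U^+}$, so $V^-$ misses $\hat X$ and equals $U^-$. By the last part of Theorem \ref{th:sign}, the prime ends of $I$ have the sign of $\mc C$, which is again a contradiction.
\end{proof}

\begin{corollary}\label{cor:id}
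The map $F|_M$ has a lift $\til F$ which commutes with $G$. Every $D\in\mc D$ is invariant and polygonal, and $\til F$ fixes its lifted cusps.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:nopa}, some $F^n$ is isotopic to a product of powers of disjoint Dehn twists. The exponent of each twist is, up to sign, the difference between the two boundary rotation numbers in the corresponding annulus $A_T$. It vanishes by Lemma \ref{lem:twist}(1). So $F^n$ has a lift $J$ fixing all ideal points.

Let $b$ be a boundary line over $\bd\Delta_{D_0}$, let $T$ generate its stabilizer, and let $\til F$ be the lift fixing $b$ pointwise. Then $\til F^n=T^jJ$ for some $j$, and Lemma \ref{lem:twist}(2) gives $j=0$. Thus $\til F$ acts on the ideal points with finite order, preserving their cyclic order and fixing the ends of $b$. So it fixes all of them, and hence it commutes with $G$ and preserves every boundary line. The last assertion now follows from Lemma \ref{lem:twist}(2) with $\rho=0$.
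\end{proof}

Since $\mc D$ was arbitrary, every periodic component of $\Sigma\sm X$ is polygonal, and $F$ fixes it and its cusps. Also $F$ is isotopic to the identity, because it acts trivially on the fundamental group. The Lefschetz formula and \eqref{eq:index} give
\begin{equation}\label{eq:sum}
\sum_D (k(D)-1)=2g-2 .
\end{equation}
It remains to construct the lamination.

\subsection{The lamination}

From now on $\mc D$ is the family of all components containing a fixed point of $F$, and $F$ is in normal form in each of them. Every disk with $k\geq2$ belongs to $\mc D$, and $F$ has no fixed point in $\inter M$. For each attracting cusp of each $D\in\mc D$, choose a small closed connected forward invariant neighborhood in $D$. Let $Q\subset\inter M$ be the union of $X$ with these sets, and $\til Q$ its preimage. The set $Q$ is compact and its forward orbits tend to $X$.

\begin{lemma}\label{lem:escape}
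No forward orbit in $\til Q$ is relatively compact modulo a cyclic subgroup of $G$. Moreover $d(x,\til F^n(x))\to\infty$ as $n\to\infty$, uniformly for $x\in\til Q$.
\end{lemma}
\begin{proof}
An orbit violating the first claim would give an ergodic measure with compact support in $\hat X\subset A_T$ for some $T$. Its rotation number is $0$ by Lemma \ref{lem:twist}(3). Cocycles of mean zero are recurrent \cite{Atkinson}, so $\til F$ has a recurrent point in $\til X$. This contradicts Theorem \ref{th:lc}.

Consider the foliation of Theorem \ref{th:lc}. We claim that a leaf accumulates on at most four ideal points. A recurrent point of $F$ in $X$ yields a transverse loop in $M$. Its lifts are lines joining two ideal points, and each of them crosses a given leaf at most once. The limit set of a half-leaf is a connected subset of the boundary circle of $\ol M$. If its interior contained an ideal point, it would contain both ends of some lift of the loop, and the half-leaf would cross this lift infinitely often. The claim follows.

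Let $Q_0\subset\til Q$ be compact with $GQ_0=\til Q$. For each $y\in Q_0$, some leaf has $y$ strictly on its right and $\til F(y)$ strictly on its left. By compactness, finitely many leaves $\phi_1,\dots,\phi_r$ suffice. Let $\Xi$ be the finite set of their ideal limit points.

If the second assertion fails, there are $x_n\to x$ in $Q_0$ and $m_n\to\infty$ such that $\til F^{m_n}(x_n)$ converges to some $z\in\til Q$. Let $\kappa\subset\inter\til M$ be a path from $x$ to $z$. Choose $g_i\in G$ with $\til F^i(x)\in g_iQ_0$, for $i\ge0$. Then $g_i\to\infty$, and the elements $s_i=g_{i+1}^{-1}g_i$ lie in a finite set. For each $i$, some leaf $g_i\phi_j$ has $\til F^i(x)$ on its right and $\til F^{i+1}(x)$ on its left. Thus $x$ is on its right. For large $n$ the point $\til F^{i+1}(x_n)$ is on its left, so $z$ is in its closed left side. Hence $g_i^{-1}\kappa$ meets $\phi_j$.

It follows that there are $\zeta_i\in\Xi$ whose distance to $g_i^{-1}x$ in the closed disk $\ol M$ tends to $0$. Then the distance from $s_i\zeta_i$ to $\zeta_{i+1}$ also tends to $0$. It takes finitely many values, so it eventually vanishes. This means that $g_i\zeta_i$ is eventually a constant $\zeta$, so the $g_i$ lie in finitely many right cosets of the stabilizer of $\zeta$. This stabilizer is cyclic, which contradicts the first assertion.
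\end{proof}

Consider a sequence with bounded steps in a tree, whose terms are uniformly far apart when their indices are far apart. Each finite piece of it is uniformly close to the geodesic between its endpoints, because an excursion away from this geodesic returns near the point where it left. By Lemma \ref{lem:escape}, there is therefore $R$ such that each orbit segment in $\til Q$ is within Hausdorff distance $R$ of the geodesic segment with the same endpoints.

So the forward orbit of $x\in\til Q$ converges to an ideal point $\xi^+(x)$, which depends continuously on $x$. By Lemma \ref{lem:escape}, this point has trivial stabilizer. As the ideal points form a Cantor set, $\xi^+$ is constant on connected subsets of $\til Q$. Using $F^{-1}$ and the repelling cusps we obtain $\xi^-$ in the same way. For $x\in\til X$, let $\ell(x)$ be the oriented geodesic from $\xi^-(x)$ to $\xi^+(x)$. The map $\ell$ is continuous, equivariant and constant on components, and the orbit of $x$ stays within distance $R$ of $\ell(x)$.

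A tail of a lifted separatrix is a union of iterates of a compact arc. Hence each lifted separatrix converges to an ideal point, its \emph{tip}, and lies within a uniform distance of the geodesic ray joining its endpoint on $\bd\til M$ to its tip.

\begin{lemma}\label{lem:tips}
Distinct lifted separatrices have distinct tips.
\end{lemma}
\begin{proof}
Suppose $\sigma\ne\sigma'$ have the same tip $\xi$. Together with a closed arc $\beta\not\ni\xi$ of the boundary circle of $\ol M$, they bound a Jordan domain $E$. This domain contains points of $\til X$ arbitrarily close to $\xi$. Otherwise $\sigma$ and $\sigma'$ would be joined in $\til M\sm\til X$ by arcs arbitrarily close to $\xi$, whereas a bounded crosscut separates their tails.

Take $x\in\til X\cap E$ close to $\xi$. Fix a separatrix of $D_0$. It accumulates on $X$ and its lifts are proper, so infinitely many of these lifts pass near $x$. They lie in $E$, so they have an endpoint in $\beta$ and their tip in $\beta\cup\{\xi\}$. If the tip is in $\beta$, the lift is uniformly close to the convex hull of $\beta$, and it cannot pass near $x$ when $x$ is close enough to $\xi$. So two distinct lifts have tip $\xi$, and $\xi$ has a nontrivial stabilizer, a contradiction.
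\end{proof}

\begin{proof}[End of the proof of Proposition \ref{pro:tight}]
For a boundary line $b$ over $\bd\Delta_D$, let $P_b$ be the convex hull of $b$ and the tips of the separatrices attached to $b$. The separatrices are disjoint, so those attached to another line all lie between two consecutive separatrices of $b$. By Lemma \ref{lem:tips}, the sets $P_b$ are pairwise disjoint. Each projects to a crown with $2k(D)$ spikes, of area $2\pi k(D)$. By \eqref{eq:sum}, the total area of the crowns is
$$2\pi\sum_{D\in\mc D}k(D)=2\pi(2g-2+\#\mc D)=\mathrm{area}(M).$$
So the closure $\Lambda$ of the union of their infinite sides is a geodesic lamination whose complementary regions are these crowns. It is connected, because each region is an annulus around a boundary circle. It has no isolated leaf, because the $P_b$ are disjoint. A geodesic lamination is a union of finitely many disjoint minimal laminations and finitely many isolated leaves \cite[\S4.2]{CEG}. Hence $\Lambda$ is minimal.

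Let $x\in\til X$ be accessible from the lift of $D\cap M$ containing $b$. The corresponding prime end is not a cusp, since $x$ is not fixed, so it lies on a side. The forward and backward orbits of $x$ enter the closures of the chosen neighborhoods of the two adjacent cusps. Thus $\ell(x)$ is the corresponding side of $P_b$, and every side arises in this way. Such points $x$ are dense in $\til X$, since $X=\bd D_0$. The image of $\ell$ is closed, since $d(x,\ell(x))\le R$. So the geodesics $\ell(x)$ are exactly the lifted leaves of $\Lambda$.

Finally we check that $\ell$ orients $\Lambda$. The tangent line field of $\Lambda$ extends continuously to $M$, as the complementary regions are boundary annuli. Orient its lift to $\til M$. Comparing with $\ell(x)$ gives a continuous function $\til X\to\{\pm1\}$, which each element of $G$ either preserves or negates. By compactness of $X$, there is $\epsilon>0$ such that it takes equal values at points less than $\epsilon$ apart. Every connected neighborhood of $X$ carries the whole fundamental group of $M$, because $M\sm X$ consists of disks and boundary annuli. So its preimage is connected, and any two points of $\til X$ are joined by a finite sequence in $\til X$ with steps shorter than $\epsilon$. The function is therefore constant, and $\ell$ defines a continuous $G$-invariant orientation of the lifted leaves.
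\end{proof}

\section{Main theorem}\label{sec:main}

A Denjoy continuum is tight, so Theorem \ref{th:denjoy} is already proved. The rest of the argument goes as follows. In the absence of polygonal ends, Proposition \ref{pro:irr} applies. Otherwise we follow a ray into a cusp. Its limit set has a collar of wandering points, and either $K$ enters this collar or the ray accumulates on the whole boundary of the end. If the latter happens in both directions of time, we find a tight continuum.

\begin{proposition}\label{pro:criterion}
If an aperiodic continuum $X$ has a polygonal end and $X\cap W(X)=\emptyset$, then $X$ is a Denjoy continuum.
\end{proposition}
\begin{proof}
Let $e$ be a polygonal end and $\Gamma$ a ray tending to $e$. Then $\Gamma$ also tends to an end of $\omega(\Gamma)$, which by Lemma \ref{lem:collar}(1) has a collar in $W(\omega(\Gamma))\subset W(X)$. This collar misses $X$, so that end is $e$ and $\omega(\Gamma)=\bd e$. Thus $\bd e$ is tight, and by Proposition \ref{pro:tight} all its periodic ends are polygonal. Since $X$ misses $W(\bd e)$, Lemma \ref{lem:collar}(2) gives $X=\bd e$. As $e$ and $\Gamma$ were arbitrary, $X$ is Denjoy.
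\end{proof}

\subsection{Proof of Theorem \ref{th:pb}}

Let $X=\omega(\Gamma)$. We may assume that $\Gamma$ is positive. If $X$ has no polygonal end, we conclude by Proposition \ref{pro:irr}, since $\Gamma$ tends to a periodic end. So suppose $X$ has a polygonal end $e$. We show that $X$ is Denjoy, assuming inductively that the theorem holds on surfaces of smaller genus.

Let $\Gamma'$ be a negative ray tending to $e$, and $Y=\omega(\Gamma')\subset X$. By Lemma \ref{lem:avoid}, $X$ misses $W^-(X)$ and $Y$ misses $W^+(X)$. So $Y\cap W(Y)=\emptyset$. If the end of $Y$ to which $\Gamma'$ tends were irrational, Lemma \ref{lem:spiral} would give it a collar in $W^-(Y)$. This collar would miss $X$, so the end would be $e$, which is polygonal. Hence $Y$ has a polygonal end, and it is Denjoy by Proposition \ref{pro:criterion}.

Let $U$ be the component of $S\sm Y$ containing $\Gamma$. If $X\cap U=\emptyset$, then $X=Y$ and we are done. Suppose $X\cap U\ne\emptyset$, and pass to a power which fixes all ends and cusps of $U$. Compactify $U$ by prime ends, and glue a disk to each boundary circle. Extend the map to each disk by $(r,\theta)\mapsto(\sqrt r,f(\theta))$, so that the attracting cusps become attracting fixed points. The limit set of $\Gamma$ meets the circles of prime ends in a nonempty closed invariant set without repelling points, hence in a set of attracting cusps.

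The orbit space of the punctured basin of an attracting fixed point is a torus. So on this punctured basin the map is conjugate to $(\theta,t)\mapsto(\theta+\alpha,t+1)$, with $\alpha$ irrational. We may therefore replace each attracting cusp by a closed disk with an irrational rotation. We obtain a homeomorphism of a closed surface with the genus of $U$. This is less than the genus of $S$, because every neighborhood of $Y$ has positive genus by Theorem \ref{th:denjoy}.

In the new surface, the limit set $X'$ of $\Gamma$ is the union of $X\cap U$ and the boundaries of one or more of the inserted disks. Let $C$ be one of these circles. The continuum $X'$ is aperiodic, and the inside of $C$ gives an irrational end, so $X'$ is not Denjoy. By induction it has just one other periodic end, also irrational. Both $\Gamma$ and a ray running along a side towards $C$ tend to this end. By Lemma \ref{lem:spiral}(1) they have the same limit set. Thus $X'=C$, contradicting $X\cap U\neq\emptyset$. \qed

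\subsection{Proof of Theorem \ref{th:main}}

Suppose that (1) and (5) fail. If $K$ has no polygonal end, Proposition \ref{pro:irr} gives (2) or (3). Otherwise let $e$ be a polygonal end and $Y=\bd e$.

Let $\Gamma$ be a ray tending to $e$. Put $X=\omega(\Gamma)$ and $Z=\bigcup_if^i(X)$, a finite union. By Theorem \ref{th:pb}, either $X^\bullet$ is annular or $X$ is Denjoy. The component of $Z$ containing $X$ is an aperiodic continuum, and $\Gamma$ tends to one of its ends. By Lemma \ref{lem:collar}(1), this end has a collar in $W(Z)\sm Z$. Since (5) fails, the collar misses $K$. So the end is $e$, and $Y\subset Z$.

Thus the orbit $Z'=\bigcup_i f^i(Y)$ is covered by the limit sets of the rays $f^i(\Gamma)$, which are disjoint from $K$. We may take $\Gamma$ positive or negative, so Lemma \ref{lem:avoid} gives $Z'\cap W(K)=\emptyset$. By Proposition \ref{pro:criterion}, $Y$ is Denjoy. If $K\neq Y$, Lemma \ref{lem:collar}(2) gives a point of $K$ in $W(Y)\subset W(K)$. This point is not in $Z'$, so (5) holds for $Y$, contrary to our assumption. Hence $K=Y$ and (4) holds.

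Finally, the point in (5) is wandering, which proves the last assertion. \qed

\subsection{Proof of Corollary \ref{cor:px}}

A compact set whose complementary components are all disks is connected, and here it is not a point. So in both cases $K$ is an aperiodic continuum in $\Omega(f)$. Cases (2) and (3) of Theorem \ref{th:main} would make $S$ a sphere or a torus, so $K$ is Denjoy. We have $\Sigma=S$, and the map $F$ of Theorem \ref{th:denjoy} was obtained from a power of $f$ by changes on compact subsets of finitely many disks. This power is therefore isotopic to $F$, and so to the identity. \qed

\section{Non-orientable case}\label{sec:nonor}

Collars lift homeomorphically to the oriented double cover. So the definitions of \S\ref{sec:ends}--\ref{sec:rays}, as well as Lemmas \ref{lem:avoid} and \ref{lem:collar}, carry over to non-orientable surfaces.

\begin{corollary}
Let $f$ be a homeomorphism of a closed non-orientable surface $S$, and let $K\subset\Omega(f)$ be an invariant continuum without periodic points. Then $K$ is a Denjoy continuum, or $K^\bullet$ is annular, or $K^\bullet$ is a decreasing intersection of M\"obius strips, or $K^\bullet=S$ is the Klein bottle.
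\end{corollary}
\begin{proof}
Suppose $K$ has no polygonal end. Then neither does a component $\hat K$ of its preimage in the double cover. By Proposition \ref{pro:irr}, $\hat K^\bullet$ is the torus or is annular. In the first case $K^\bullet=S$ is the Klein bottle. In the second, $K^\bullet$ has arbitrarily small neighborhoods bounded by curves in collars of its periodic ends. They are covered by annuli, so they are all annuli or all M\"obius strips.

Suppose $K$ has a polygonal end. Proposition \ref{pro:criterion} holds on $S$, because its hypotheses lift to the double cover and its conclusion projects. We can then repeat the proof of Theorem \ref{th:main}. Theorem \ref{th:pb} is not needed, since $K\subset\Omega(f)$ implies that $K$ misses $W(Z)\sm Z$ for every compact $f$-invariant set $Z$. We conclude that $K$ is Denjoy.
\end{proof}

\begin{thebibliography}{GJLL}

\bibitem[At]{Atkinson} G. Atkinson, \emph{Recurrence of co-cycles and random walks}, J. London Math. Soc. (2) \textbf{13} (1976).

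\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, \emph{Notes on notes of Thurston}, in London Math. Soc. Lecture Note Ser. \textbf{111}, 1987.

\bibitem[CL]{CL} M. L. Cartwright and J. E. Littlewood, \emph{Some fixed point theorems}, Ann. of Math. \textbf{54} (1951).

\bibitem[Fr]{Franks} J. Franks, \emph{Recurrence and fixed points of surface homeomorphisms}, Ergodic Theory Dynam. Systems \textbf{8}$^*$ (1988).

\bibitem[FL]{FL} J. Franks and P. Le Calvez, \emph{Regions of instability for non-twist maps}, Ergodic Theory Dynam. Systems \textbf{23} (2003).

\bibitem[GJLL]{GJLL} D. Gaboriau, A. Jaeger, G. Levitt and M. Lustig, \emph{An index for counting fixed points of automorphisms of free groups}, Duke Math. J. \textbf{93} (1998).

\bibitem[GT]{GT} P.-A. Guih\'eneuf and F. A. Tal, \emph{Bounded deviations in higher genus II: minimal laminations}, arXiv:2511.14226.

\bibitem[HT]{HT} M. Handel and W. Thurston, \emph{New proofs of some results of Nielsen}, Adv. Math. \textbf{56} (1985).

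\bibitem[J\"a]{Jager} T. J\"ager, \emph{Linearization of conservative toral homeomorphisms}, Invent. Math. \textbf{176} (2009).

\bibitem[JKP]{JKP} T. J\"ager, F. Kwakkel and A. Passeggi, \emph{A classification of minimal sets of torus homeomorphisms}, Math. Z. \textbf{274} (2013).

\bibitem[K1]{K1} A. Koropecki, \emph{Aperiodic invariant continua for surface homeomorphisms}, Math. Z. \textbf{266} (2010).

\bibitem[K2]{K2} A. Koropecki, \emph{Realizing rotation numbers on annular continua}, Math. Z. \textbf{285} (2017).

\bibitem[KP]{KP} A. Koropecki and A. Passeggi, \emph{A Poincar\'e--Bendixson theorem for translation lines and applications to prime ends}, Comment. Math. Helv. \textbf{94} (2019).

\bibitem[LC]{LC} P. Le Calvez, \emph{Une version feuillet\'ee \'equivariante du th\'eor\`eme de translation de Brouwer}, Publ. Math. IH\'ES \textbf{102} (2005).

\bibitem[Mr]{Mather} J. Mather, \emph{Topological proofs of some purely topological consequences of Carath\'eodory's theory of prime ends}, in Selected Studies, North-Holland, 1982.

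\bibitem[Mo]{Matsumoto} S. Matsumoto, \emph{Prime end rotation numbers of invariant separating continua of annular homeomorphisms}, Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem[MN]{MN} S. Matsumoto and H. Nakayama, \emph{Continua as minimal sets of homeomorphisms of $S^2$}, Enseign. Math. \textbf{57} (2011).

\bibitem[PX]{PX} A. Passeggi and J. Xavier, \emph{A classification of minimal sets for surface homeomorphisms}, Math. Z. \textbf{278} (2014).

\end{thebibliography}

\end{document}
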